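# The configuration space integral for links in $\mathbb R^3$: a short proof of rationality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Poirier proved that the configuration space integral of a link whose Gauss integrals are integers is rational, with explicit denominators. We give a short self-contained proof of this theorem, including the convergence and the anomaly formula on which it rests. We neither compactify the configuration spaces into manifolds with corners nor glue them together. The proof also gives the smaller denominators that Poirier announced.

## 1 Introduction

Perturbative Chern–Simons theory assigns to a link a series of integrals over configuration spaces. Following Guadagnini, Martellini and Mintchev, Bar-Natan, Kontsevich [K], and Bott and Taubes [BT], its behaviour under isotopy was determined by Altschuler and Freidel [AF] and by D. Thurston [T], who also proved rationality. Poirier [P1, P2] bounded the denominators. Lescop [L] develops the theory in rational homology spheres.

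The idea of the present proof is to regard the integral as a polynomial in one 2-form on $S^2$. Once corrected by the anomaly, this polynomial is constant, and the denominators follow by polarisation.

### 1.1 Definitions

Let $M$ be a closed oriented one-manifold. A *link* is a smooth embedding $L:M\to\mathbb R^3$.

Our *graphs* are finite and have no loops or double edges. The vertex set $V=U\sqcup T$ consists of univalent and trivalent vertices, and every connected component meets $U$. If $E$ is the set of edges, the *degree* is
$$n=\tfrac12\#V=\#E-\#T=\tfrac13(\#E+\#U).$$
A *diagram* $\Gamma$ on $M$ is a graph with an isotopy class of injections $U\to M$. We write $e_\Gamma=\#E$ and $u_\Gamma=\#U$, and $|\cdot|$ denotes the number of automorphisms of a graph or diagram.

The real vector space $\mathcal A_n(M)$ is spanned by the classes $[\Gamma]$ of degree $n$ diagrams with a cyclic order of the half-edges at each trivalent vertex. The relations are the usual ones.

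* **AS.** Reversing one cyclic order changes the sign.
* **IHX.** Let $[ab|cd]$ contain the vertices $(h,a,b)$ and $(h',c,d)$, where $h,h'$ are the halves of one edge. Then $[ab|cd]+[bc|ad]+[ca|bd]=0$.
* **STU.** In $[ab]$, let the half-edges $a,b$ end on $M$ consecutively and in this order. In $[Y]$, let them end at a vertex $(h,a,b)$, which the edge of $h$ joins to the same place of $M$. Then $[Y]=[ba]-[ab]$.

Put $\mathcal A(M)=\prod_n\mathcal A_n(M)$.

A *configuration* of a graph is a point of $M^U\times(\mathbb R^3)^T$ such that the positions $x_v\in\mathbb R^3$ are distinct on $U$ and at the two ends of each edge. Here univalent vertices are placed in $\mathbb R^3$ by $L$. Orient the edges, and let $\Psi_e\in S^2$ be the direction of the edge $e$.

To orient the space of configurations, attach one coordinate to each half-edge. At a univalent vertex take a positive coordinate of $M$, and at a trivalent vertex take the three coordinates of $\mathbb R^3$ in the cyclic order. List these coordinates edge by edge, tail before head.

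Let $\omega_*$ be the rotation invariant 2-form of mass 1 on $S^2$. Let $C_\Gamma$ be the set of configurations in the isotopy class prescribed by $\Gamma$. Then
$$I_L(\Gamma)=\int_{C_\Gamma}\bigwedge_{e\in E}\Psi_e^*\omega_*,\qquad Z(L)=\sum_\Gamma\frac{I_L(\Gamma)}{|\Gamma|}[\Gamma].$$
The sum is over isomorphism classes of diagrams, and the empty diagram contributes 1. Its terms do not depend on the orientations of edges and vertices. We write $\theta_m$ for the single chord on a component $m$ of $M$.

### 1.2 Algebraic structures

Let $J$ be an oriented interval. We use the following standard facts [BN]. Concatenation makes $\mathcal A(J)$ a commutative algebra, and closing $J$ identifies it with $\mathcal A(S^1)$. An element $\beta\in\mathcal A(J)$ acts on $\mathcal A(M)$ by insertion in a component $m$, and the place of insertion is irrelevant. These operators, written $\beta^{(m)}$, commute with each other.

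Excluding loops and double edges does not change these spaces, since in either version STU reduces them to chord diagrams modulo the four-term relation. Apart from these facts we need only calculus on manifolds.

### 1.3 Results

**Proposition 1.1** ([BT, AF, T, P2]). *The integrals $I_L(\Gamma)$ converge absolutely. There are a universal constant $\alpha\in\mathcal A(J)$, the anomaly, and an isotopy invariant $Z^0$ such that*
$$Z(L)=Z^0(L)\prod_m\exp\big(I_L(\theta_m)\,\alpha^{(m)}\big).$$

For $A\subseteq V$, let $E_A$ and $E'_A$ be the sets of edges with two ends and with exactly one end in $A$. Then
$$2\#E_A+\#E'_A=3\#A\qquad\text{for }A\subseteq T.\tag{1}$$
A graph or diagram is *principal* if $\#E'_A\ge4$ for all $A\subseteq T$ with $\#A>1$. It is *subprincipal* if $\#E'_A\ge3$ for all these sets, and any two of them with $\#E'_A=3$ intersect.

For an integer $k\le2n$, let $\mathcal A_n^k(M)$ be the quotient of $\mathcal A_n(M)$ by the subprincipal diagrams with $u_\Gamma=k-1$. The main theorem is the following.

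**Proposition 1.2** (Poirier [P2]). *Suppose that all $I_L(\theta_m)$ are integers. Let $n\ge1$, $k\le2n$ and $N=3n-k$. Then the image of $Z_n(L)$ in $\mathcal A_n^k(M)$ is an integral combination of the elements*
$$\frac{(N-e_\Gamma)!}{N!\,2^{e_\Gamma}}[\Gamma],$$
*where $\Gamma$ is principal of degree $n$ and $e_\Gamma\le N$.*

We derive it from a statement that involves neither $k$ nor subprincipal diagrams. This statement is announced without proof in [P2, Subsection 1.3], and we know of no published proof.

**Proposition 1.3.** *Let $\Lambda_n\subset\mathcal A_n(M)$ be the group generated by the elements $[\Gamma]/(e_\Gamma!\,2^{e_\Gamma})$, with $\Gamma$ principal of degree $n$. If all $I_L(\theta_m)$ are integers, then $Z_n(L)\in\Lambda_n$.*

The proofs in [T, P2, L] begin by compactifying the configuration spaces into manifolds with corners. To obtain denominators, [P2] then glues the spaces of labelled diagrams with absent edges. It repeats the gluing for the anomaly, and closes the remaining boundary with spaces of generalised diagrams. We replace these steps as follows.

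* An induction in polar coordinates (Lemma 2.2) gives convergence and the boundary terms. No corner has to be described.
* The faces are examined once, with the same form on all edges. The closedness of the anomaly is then deduced from the resulting formula (Proposition 4.3).
* Polarisation replaces the gluing, and a congruence for binomial coefficients removes $k$ (Lemma 5.3).

Several ingredients are borrowed. The cancellations of Section 3 are those of Kontsevich, Bott and Taubes, and Thurston, and the exponentiation of the anomaly is due to Altschuler and Freidel. The 2-form is already varied in [T] and [L]. The orientation rule, the discs bounding the tangent curves, the central symmetry and the dimension count for principal diagrams come from [P2]. Lemma 2.2 is a local substitute for the iterated blow-ups of [FM, AS]; Cieliebak and Volkov [CV] avoid corners differently, by a Stokes theorem on singular spaces. The argument for Proposition 4.3 is a version of the Wess–Zumino consistency condition [WZ].

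## 2 The Stokes formula

### 2.1 Tame forms

**Notation 2.1.** A *box* is a product $Q=\mathbb R^a\times[0,\infty)^b$. Let $X$ be an oriented manifold locally modelled on boxes. An *arrangement* in $X$ is a finite family of closed submanifolds $Y_i$ with the following property. Each point has a chart $Q\times\mathbb R^d$ in which every $Y_i$ through that point is the product of $Q$ with a proper affine subspace. Put $X^\circ=X-\bigcup Y_i$.

Locally, write $Y_i$ as the zero set of a submersion $\pi_i$ to a Euclidean space. A function on $X^\circ$ is *tame* if, near each point of $X$, it is a smooth function of $x\in X$ and of the unit vectors $\pi_i(x)/|\pi_i(x)|$. The choice of $\pi_i$ does not matter: by Taylor's formula, any other choice is $\pi_i$ multiplied by a smooth matrix which is invertible near $Y_i$.

A form is *tame* if it is locally a finite sum of terms $f_0\,df_1\wedge\dots\wedge df_j$ with the $f_i$ tame. Products and differentials of tame forms are tame. So is the pull-back of a smooth form on $S^2$ by a map with tame components.

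Divide $\bigcup Y_i$ into *strata* according to which $Y_i$ contain a point. The *face* $F_S$ of a stratum $S$ is the set of rays in its normal bundle that are tangent to no $Y_i$. Take polar coordinates $(r,\nu)$ around $S$, so that $F_S$ is an open part of $\{r=0\}$. If $S\subseteq Y_i$, then $\pi_i/|\pi_i|$ extends smoothly to $F_S$, with value $d\pi_i(\nu)/|d\pi_i(\nu)|$. Tame forms therefore restrict to $F_S$, independently of the chart. We orient $F_S$ as the boundary of $\{r\ge0\}$, with the outward normal first.

**Lemma 2.2.** *Compactly supported tame forms of top degree are absolutely integrable. If $\Phi$ is a compactly supported tame form of degree $\dim X-1$, then*
$$\int_{X^\circ}d\Phi=\int_{\partial X\cap X^\circ}\Phi+\sum_S\int_{F_S}\Phi,$$
*and all these integrals converge absolutely.*

*Proof.* By a partition of unity we may take $X=Q\times\mathbb R^d$ and $Y_i=Q\times H_i$, with $H_i$ affine. We use induction on $d$, for all $Q$ at once. If there is no $Y_i$, as is the case when $d=0$, this is the ordinary Stokes formula.

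Use another partition of unity, discard the $Y_i$ that miss the support, and translate. We may then assume that $H_i=\ker\pi_i$ with $\pi_i$ linear. If $\bigcap H_i\neq\{0\}$, absorb this subspace into $Q$, which lowers $d$.

If $\bigcap H_i=\{0\}$, pass to $Q\times[0,\infty)\times S^{d-1}$ by polar coordinates. Take a partition of unity on $S^{d-1}$ subordinate to open hemispheres. Over each hemisphere we have, after a linear change of variables, coordinates
$$x=r\,(1,z),\qquad r\ge0,\quad z\in\mathbb R^{d-1}.$$
The direction of $\pi_i(x)$ is that of $\pi_i(1,z)$. Each piece of the form is thus compactly supported on $(Q\times[0,\infty))\times\mathbb R^{d-1}$, and tame for the affine subspaces $\{z:\pi_i(1,z)=0\}$.

Apply the induction hypothesis and add up the pieces. The new boundary $r=0$ gives the face of the stratum $Q\times\{0\}$. On $r>0$ we have only changed coordinates, so the remaining terms give $\partial X$ and the other faces. ∎

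### 2.2 Application to configuration spaces

Let $L_t$, $t\in[0,1]$, be an isotopy and let $G$ be a graph. With $S^3=\mathbb R^3\cup\{\infty\}$, consider the compact manifold
$$X_G=[0,1]\times M^U\times(S^3)^T,$$
oriented with $t$ first. The $Y_i$ will be the sets $\{x_v=x_w\}$, where $\{v,w\}$ is an edge or a pair in $U$, and the sets $\{x_v=\infty\}$ for $v\in T$. Thus $X_G^\circ$ consists of the configurations on the links $L_t$. Each of them makes $G$ into a diagram $G_x$.

**Lemma 2.3.** *These sets form an arrangement, and the maps $\Psi_e$ and $x\mapsto[G_x]$ are tame.*

*Proof.* Near a point of $X_G$, use a common chart of $S^3$ for all vertices with the same position. If that position is on the link, choose the chart, depending smoothly on $t$, so that $L_t$ becomes the inclusion of an axis. The $Y_i$ are then linear.

Locally, $[G_x]$ depends only on the signs of the differences $p_v-p_w$ between coordinates of univalent vertices. Hence it is tame.

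Let $e$ go from $v$ to $w$, and suppose first that both ends are near one finite point. If one end is trivalent, then $x_w-x_v$ is itself an allowed $\pi_i$. If both are univalent, then $x_w-x_v$ is $p_w-p_v$ times a smooth nonvanishing vector.

Near $\infty$, view $\mathbb R^3$ as the imaginary quaternions and use the coordinate $y=x^{-1}$. According as $w$ alone or both ends are near $\infty$, we have
$$x_w-x_v=y_w^{-1}(1-y_wx_v)\qquad\text{or}\qquad x_w-x_v=y_w^{-1}(y_v-y_w)\,y_v^{-1}.\tag{2}$$
The direction of a product of quaternions is the product of their directions. So $\Psi_e$ is tame in every case. ∎

Omitting the factor $[0,1]$, Lemmas 2.2 and 2.3 prove the absolute convergence in Proposition 1.1.

## 3 Ordinary faces

### 3.1 Varying the link and the form

Let $\iota$ be the antipodal map of $S^2$. Call a smooth 2-form $\omega$ *admissible* if $\int\omega=1$ and $\iota^*\omega=-\omega$. Define
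$$Z(L,\omega)=\sum_G\frac1{|G|}\int[G_x]\bigwedge_e\Psi_e^*\omega,$$
where the sum is over graphs and the integral is over all configurations of $G$. Reversing an edge changes the signs of both the form and the orientation, so edges may be oriented as convenient. By the orbit–stabiliser formula, $Z(L,\omega_*)=Z(L)$.

Given admissible $\omega_0$ and $\omega_1$, write $\omega_1-\omega_0=d\beta$. By averaging we may assume $\iota^*\beta=-\beta$. The form $\tilde\omega=\omega_0+d(t\beta)$ on $[0,1]\times S^2$ is closed and odd under $\iota$. At time $t$ it restricts to an admissible form $\omega_t$.

The form
$$\Phi_G=[G_x]\bigwedge_e(t,\Psi_e)^*\tilde\omega$$
on $X_G^\circ$ is closed and tame. Lemma 2.2 gives
$$Z(L_1,\omega_1)-Z(L_0,\omega_0)=-\sum_G\frac1{|G|}\sum_S\int_{F_S}\Phi_G.\tag{3}$$

### 3.2 List of faces

The equalities that hold on a stratum $S$ generate an equivalence relation on $V\cup\{\infty\}$. Call its classes with at least two elements *blocks*. A point of $F_S$ is a point of $S$ together with velocities $y_v$ for the vertices in the blocks, taken up to one common positive factor.

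* In a block $A\subseteq V$, the velocities of univalent vertices are tangent to the link. The velocities are taken modulo a common translation, along the link if $A$ meets $U$. An edge from $v$ to $w$ inside $A$ has the direction of $y_w-y_v$.
* In a block $B\cup\{\infty\}$, we have $B\subseteq T$, and $y_v$ is the velocity of $x_v^{-1}$. By (2), the directions of all edges meeting $B$ depend only on the ray of $(y_v)_{v\in B}$.

The directions of the other edges depend only on the point of $S$.

A face is *anomalous* if it has a single block and this block is the vertex set of a connected component of $G$. The other faces are *ordinary*, and they are of five types:

* **(a)** at least two blocks;
* **(b)** one block $B\cup\{\infty\}$;
* **(c)** one block $A\subseteq V$, which is a union of at least two components of $G$;
* **(d)** one block $A\subseteq V$, with $E'_A\ne\emptyset$ and $\#A\ge3$;
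* **(e)** one block $A\subseteq V$, with $E'_A\ne\emptyset$ and $\#A=2$.

**Lemma 3.1.** *The integral of $\Phi_G$ vanishes on each face of type (a), (b), (c) or (d).*

**Lemma 3.2.** *The contributions of the faces of type (e) to (3) add up to zero.*

### 3.3 Proofs for the cancellations

*Proof of Lemma 3.1.* On a face, $\Phi_G$ has top degree and is a locally constant multiple of a pull-back by $(t,\Psi)$. It therefore vanishes if a generic point of the face can be moved without changing $(t,\Psi)$. For type (a), dilate the velocities of one block. For type (c), translate those of one component along the link.

For type (b), the product of the forms of the edges meeting $B$ is pulled back from an open subset of $[0,1]\times S^{3\#B-1}$, which has dimension $3\#B$. By (1), its degree is $3\#B+\#E'_B$. Every component of $G$ meets $U$, so $E'_B\neq\emptyset$ and the product is zero.

For type (d), let $v\in A$ be an end of an edge of $E'_A$. Generically $y$ is not constant on $A-\{v\}$, so moving $y_v$ alone is not a translation or dilation of the block. If $v$ is univalent, move $y_v$ along the link. If $v$ is trivalent with just one edge in $E_A$, move $y_v$ along that edge.

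Otherwise $v$ has exactly two edges in $E_A$, which we orient as $v'\to v\to v''$. Consider Kontsevich's involution
$$y_v\longmapsto y_{v'}+y_{v''}-y_v,$$
defined on the face outside a null set. It exchanges the directions of these two edges, and preserves $t$, $[G_x]$ and the other directions. So it preserves $\Phi_G$. It has determinant $-1$ on each normal space, so it reverses the orientation, and the integral is zero. ∎

*Proof of Lemma 3.2.* Contract $A$ to a vertex, deleting the edge inside $A$ if there is one. The result $G'$ has no loop. Its new vertex is either four-valent, or bivalent and situated on $M$. If $G'$ has a double edge, then $\Phi_G$ vanishes on the face, because $\tilde\omega\wedge\tilde\omega=0$.

Now fix $G'$ without double edges. A four-valent vertex has three resolutions $(G,A)$. A bivalent vertex has two: a pair of univalent vertices, or a $Y$. All these are graphs in our sense. The automorphism group of $(G,A)$ is the stabiliser of the resolution in that of $G'$. The total contribution of $G'$ is therefore $1/|G'|$ times the sum over its resolutions.

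For every resolution, the stratum is the space of configurations of $G'$ on the $L_t$. If $A$ is an edge, the fibre of the face is the sphere of directions of that edge, over which $\tilde\omega$ integrates to 1. If $A\subseteq U$, the fibre consists of two points. In every case we are left with the same product of forms for the edges of $G'$, and only the coefficients and signs remain to be compared.

Write orientations as words in anticommuting letters, with a half-edge standing for its coordinate. Let $R$ denote the signed word formed by the coordinates not displayed.

*Four-valent vertex.* The resolution $[ab|cd]$ is oriented by
$$t\,hh'\,abcd\,R=t\,(hab)(h'cd)\,R.$$
Cyclic permutations of $a,b,c$ are even, so $R$ is the same for the three resolutions. The three faces thus have the same orientation. Their coefficients add up to zero by IHX.

*Bivalent vertex at $p\in M$.* The resolution with two univalent vertices is oriented by $t\,ab\,R$. Let $r$ be the distance between them. This orientation is $t\,p\,r\,R$ on the side $[ab]$, and its opposite on the side $[ba]$.

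For $Y$, direct the new edge from $M$ to the trivalent vertex, and write the position of that vertex as $L_t(p)+r\nu$. The orientation is $t\,p\,(hab)\,R=t\,p\,r\,\nu\,R$, where $\nu$ stands for the orientation of $S^2$. The total coefficient is $[ab]-[ba]+[Y]$, which is zero by STU. ∎

## 4 Anomaly

### 4.1 The anomaly as a 2-form

Let $\gamma$ be a nonempty connected graph and let $s\in S^2$. Let $W_s(\gamma)$ be the space of configurations of $\gamma$ on the line $p\mapsto ps$, modulo translations along $s$ and dilations. Orient it so that (translation, dilation, $W_s$) is the orientation of Subsection 1.1. A point $y\in W_s(\gamma)$ determines a class $[\gamma_y]\in\mathcal A(J)$.

These spaces have dimension $2\#E-2$ and form a bundle $W(\gamma)$ over $S^2$. Integration along the fibres defines
$$\tilde\eta=\sum_\gamma\frac1{|\gamma|}\int_{W_s(\gamma)}[\gamma_y]\bigwedge_e(t,\Psi_e)^*\tilde\omega,$$
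a 2-form on $[0,1]\times S^2$ with values in $\mathcal A(J)$. The same formula with an admissible $\omega$ defines a 2-form $\eta(\omega)$ on $S^2$. At time $t$, the form $\tilde\eta$ restricts to $\eta(\omega_t)$.

These integrals converge absolutely and give smooth forms. Indeed, a fixed fibre is the complement of an arrangement in a sphere, on which $\Psi$ is tame. Trivialise the bundle locally by rotations. Each coefficient of the integrand is then a finite sum of fixed tame forms in $y$, multiplied by smooth functions of $(t,s,\Psi(y))$. Lemma 2.2 and differentiation under the integral sign apply.

The form $\eta(\omega_*)$ is rotation invariant, so we may define $\alpha\in\mathcal A(J)$ by
$$\eta(\omega_*)=2\alpha\,\omega_*.$$
This is the normalisation of [P2].

**Lemma 4.1.** *We have $\alpha_1=[\theta]/2$. For admissible $\omega$, the degree $n$ part of $\eta(\omega)$ satisfies $\iota^*\eta_n(\omega)=(-1)^n\eta_n(\omega)$. In particular, $\alpha_n=0$ for even $n$.*

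*Proof.* For the chord, $W_s$ consists of a positive point with $\Psi=s$ and a negative point with $\Psi=-s$. Hence $\eta_1(\omega)=\frac12[\theta](\omega-\iota^*\omega)=[\theta]\,\omega$.

The map $x\mapsto-x$ of $\mathbb R^3$ sends $W_s(\gamma)$ to $W_{-s}(\gamma)$ and preserves the coordinates of the univalent vertices. It multiplies the orientation by $(-1)^{\#T}$ and the integrand by $(-1)^{\#E}$, and $\#E-\#T=n$. The last assertion follows from $\iota^*\omega_*=-\omega_*$. ∎

### 4.2 The anomalous faces

Let $\tau_t:M\to S^2$ be the unit tangent map of $L_t$.

**Proposition 4.2.** *We have*
$$Z(L_1,\omega_1)=Z(L_0,\omega_0)\prod_m\exp\Big(\int_{[0,1]\times m}(t,\tau_t)^*\tilde\eta\Big)^{(m)}.$$

*Proof.* By Lemmas 3.1 and 3.2, only anomalous faces contribute to (3). They correspond to graphs $G=G_0\sqcup\gamma$ with a distinguished component $\gamma$, and such a pair has weight $1/(|G_0||\gamma|)$.

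Up to a null set, a point of the face consists of a time $t$, a point $p$ on some component $m$, a point $y\in W_{\tau_t(p)}(\gamma)$ and a configuration $x$ of $G_0$. The coefficient is $[(G_0)_x][\gamma_y]^{(m)}$. Near the face, $X_G$ is oriented by $(t,p,r,y,x)$, so the face is oriented by $-(t,p,y,x)$.

The product of the forms of $\gamma$ has top degree in $(t,p,y)$, so that of $G_0$ is integrated at fixed $t$. Put $z(t)=Z(L_t,\omega_t)$, and let $b_m(t)$ be the integral in the statement taken over $[0,t]\times m$. Formula (3) on $[0,t]$ and Fubini's theorem give
$$z(t)-z(0)=\sum_m\int_0^t z\;db_m^{(m)}.$$
Since $b_m$ has no part of degree zero, this equation determines $z$ from $z(0)$ degree by degree. The operators commute, so the solution is $z(0)\prod_m\exp b_m(t)^{(m)}$. ∎

### 4.3 The corrected integral

Identify each component $m$ with the oriented boundary of a disc $D$. Extend its unit tangent map to a smooth map $\varphi_m:D\to S^2$. Every isotopy of $L$ extends to a deformation of the pair $(L,\varphi)$. Define
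$$\hat Z(L,\varphi,\omega)=Z(L,\omega)\prod_m\exp\Big(-\int_D\varphi_m^*\eta(\omega)\Big)^{(m)}.$$

**Proposition 4.3.** *The element $\hat Z(L,\varphi,\omega)$ is invariant under deformations of $(L,\varphi)$, and does not depend on the admissible form $\omega$. Moreover, $\int_{S^2}\eta(\omega)=2\alpha$ for every admissible $\omega$.*

*Proof.* First keep $\omega$ fixed, with $\beta=0$. Then $\tilde\eta$ is the pull-back of $\eta(\omega)$, which is closed because it is a 2-form on $S^2$. The ordinary Stokes formula on $[0,1]\times D$ shows that the integral in Proposition 4.2 equals the variation of $\int_D\varphi_m^*\eta(\omega)$. This proves the invariance under deformations.

Now keep $(L,\varphi)$ fixed. Write $\tilde\eta=\eta(\omega_t)+dt\wedge\zeta_t$ and put
$$\kappa=\eta(\omega_1)-\eta(\omega_0)-d\int_0^1\zeta_t\,dt.$$
This 2-form on $S^2$ does not depend on the link. Proposition 4.2 gives
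$$\hat Z(L,\varphi,\omega_1)=\hat Z(L,\varphi,\omega_0)\prod_m\exp\Big(-\int_D\varphi_m^*\kappa\Big)^{(m)}.$$
Both remaining assertions will follow from $\kappa=0$.

Take for $L$ a knot $K$, parametrised by arc length, with tangent $\tau=K'$. The two values of $\hat Z$ are invertible in $\mathcal A(J)$ and invariant under deformations. Hence $\int_D\varphi^*\kappa$ is invariant under deformations too.

Write $\kappa_s(v,w)=\lambda(s)\det(s,v,w)$. Differentiating along $K+\varepsilon f$, for any smooth $f:S^1\to\mathbb R^3$, gives
$$0=\int_{S^1}\lambda(\tau)\det(\tau,f',\tau')=\int_{S^1}\lambda(\tau)\,(\tau'\times\tau)\cdot f'.$$
So $\lambda(\tau)\,\tau'\times\tau$ is constant along every knot. On a knot containing a straight segment this constant is zero, and $\lambda(\tau)$ vanishes wherever $\tau'\ne0$. Rotating such a knot shows that $\lambda$ vanishes on all of $S^2$. ∎

### 4.4 Proof of Proposition 1.1

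Convergence was proved in Section 2. Put $w_m=I_L(\theta_m)-2\int_D\varphi_m^*\omega_*$. Evaluating $\hat Z$ at $\omega_*$ gives
$$Z(L)=\hat Z\prod_m\exp\big((I_L(\theta_m)-w_m)\,\alpha^{(m)}\big).\tag{4}$$
The diagrams with one chord form a basis of $\mathcal A_1(M)$. Since $|\theta_m|=2$ and $\alpha_1=[\theta]/2$, the coefficient of $[\theta_m]$ in $\hat Z$ is $w_m/2$.

By Proposition 4.3, both $\hat Z$ and the $w_m$ are therefore constant under deformations. Hence
$$Z^0(L):=Z(L)\prod_m\exp\big(-I_L(\theta_m)\,\alpha^{(m)}\big)=\hat Z\prod_m\exp\big(-w_m\alpha^{(m)}\big)$$
is an isotopy invariant. ∎

## 5 Rationality

### 5.1 Counting series

Let $P_e(M)$ be the finitely generated group spanned by the classes of principal diagrams with $e$ edges, and define $P_e(J)$ likewise.

In a principal graph, $\#E'_A\ge3$ for every nonempty $A\subseteq T$. A disjoint union of principal graphs is therefore principal, and insertion maps $P_e(J)\times P_{e'}(M)$ into $P_{e+e'}(M)$. The same holds with $J$ in place of $M$.

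Let $ds$ be the uniform probability measure on a product of spheres. The admissible forms are the $\rho\,\omega_*$, where $\rho$ is a smooth even function with $\int\rho\,ds=1$. For a set $I$ of indices, $s_I$ denotes $(s_i)_{i\in I}$.

**Definition 5.1.** A *counting series* on $M$ is a function of the admissible form $\omega=\rho\,\omega_*$ that can be written
$$C(\omega)=\sum_{e\ge0}\frac1{e!\,2^e}\int_{(S^2)^e}g_e(s)\,\rho(s_1)\cdots\rho(s_e)\,ds,$$
where each $g_e:(S^2)^e\to P_e(M)$ is integrable, symmetric, and even in each variable. Counting series on $J$ are defined in the same way.

Only the terms with $e\le3n$ contribute in degree $n$. An integer multiple of a counting series is a counting series, and so is the sum of its parts of odd degree.

**Lemma 5.2.** *(i) $Z(L,\omega)$ is a counting series. So is $\int_D\varphi^*\eta(\omega)$, with $g_0=0$, for every smooth $\varphi:D\to S^2$.*

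*(ii) If $C$ is a counting series on $M$, and $C'$ is one on $J$ with $g'_0=0$, then $C\exp(C')^{(m)}$ is a counting series.*

*Proof.* (i) A graph $G$ with $e$ edges has $e!\,2^e/|G|$ non-isomorphic ways of numbering and orienting its edges, since only the identity fixes all half-edges. Summing over all such numbered graphs, put
$$g_e(s)=\sum_G\ \sum_{x:\,\Psi(x)=s}\operatorname{sign}(\det d\Psi(x))\,[G_x].$$
The Jacobian of $\Psi$ is absolutely integrable. By Sard's theorem and the change of variables formula, this sum is finite almost everywhere, is integrable, and represents $Z(L,\omega)$.

Renumbering the edges preserves all orientations, so $g_e$ is symmetric. Reversing an edge reverses the orientation of the configuration space and composes $\Psi_e$ with $\iota$, which also reverses orientation. So $g_e$ is even in each variable.

Suppose $G$ is not principal, and take $A\subseteq T$ with $\#A>1$ and $\#E'_A\le3$. The directions of $E_A$ depend only on the positions of $A$ modulo translations and dilations. These form a space of dimension $3\#A-4$, which is less than $2\#E_A$ by (1). Thus $\Psi$ has no regular point and $G$ contributes nothing. Hence $g_e$ takes its values in $P_e(M)$.

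The same argument applies to the $2e$-dimensional manifolds $\varphi^*W(\gamma)$.

(ii) The product of two counting series is represented by the functions
$$\sum_{I\sqcup I'=\{1,\dots,e\}}g_{\#I}(s_I)\,g'_{\#I'}(s_{I'}).$$
Consequently $\exp C'$ is represented by $\sum\prod_I g'_{\#I}(s_I)$, where the sum is over the unordered partitions of $\{1,\dots,e\}$ into nonempty sets $I$. These functions have the required properties. ∎

**Lemma 5.3.** *If a counting series on $M$ has the same value $c$ for all admissible $\omega$, then $c_n\in\Lambda_n$ for every $n$.*

*Proof.* Replace each $g_e$ by its degree $n$ part, so that $g_e/(e!\,2^e)$ takes its values in $\Lambda_n$. For $N\ge3n$, define a function on $(S^2)^N$ by
$$\xi(s)=\sum_{e\le3n}\binom Ne^{-1}\sum_{\substack{I\subseteq\{1,\dots,N\}\\ \#I=e}}\frac{g_e(s_I)}{e!\,2^e}.$$
The hypothesis says that
$$\int(\xi-c_n)\,\rho(s_1)\cdots\rho(s_N)\,ds=0$$
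for every smooth even $\rho$ of mass 1. By homogeneity and continuity, this holds for every smooth even $\rho$.

Since $\xi$ is symmetric, polarisation gives
$$\int(\xi-c_n)\,\rho_1(s_1)\cdots\rho_N(s_N)\,ds=0$$
for all smooth even $\rho_i$. Since $\xi$ is even in each variable, this holds for all smooth $\rho_i$. Therefore $\xi=c_n$ almost everywhere, and
$$d_N\,c_n\in\Lambda_n,\qquad\text{where } d_N=\prod_{e\le3n}\binom Ne.$$

Given a prime $\ell$, choose $N=\ell^j-1\ge3n$. Modulo $\ell$ we have $(1+x)^{N+1}\equiv1+x^{N+1}$, whence $\binom Ne\equiv(-1)^e$ for $e\le N$. So $\ell$ does not divide $d_N$. The integers $d_N$ thus have greatest common divisor 1, and $c_n\in\Lambda_n$. ∎

### 5.2 Proofs of Propositions 1.3 and 1.2

*Proof of Proposition 1.3.* By Lemma 5.2 and Proposition 4.3, $\hat Z$ is a constant counting series. Its coefficient on $[\theta_m]$ is $w_m/2$, so Lemma 5.3 in degree 1 shows that $w_m$ is an integer.

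Let $H$ be a hemisphere. For odd $n$, Lemma 4.1 and Proposition 4.3 give
$$\int_H\eta_n(\omega)=\frac12\int_{S^2}\eta_n(\omega)=\alpha_n,$$
while $\alpha_n=0$ for even $n$. So $\alpha$ is the odd degree part of $\int_H\eta(\omega)$. By Lemma 5.2(i), it is a constant counting series with $g_0=0$.

If the $I_L(\theta_m)$ are integers, Lemma 5.2(ii) shows that the right-hand side of (4) is a constant counting series. Its value is $Z(L)$, and Lemma 5.3 gives $Z_n(L)\in\Lambda_n$. ∎

*Proof of Proposition 1.2.* By Proposition 1.3, it suffices to consider the generator of $\Lambda_n$ associated with a principal diagram $\Gamma$. If $e_\Gamma\le N$, then
$$\frac{[\Gamma]}{e_\Gamma!\,2^{e_\Gamma}}=\binom N{e_\Gamma}\,\frac{(N-e_\Gamma)!}{N!\,2^{e_\Gamma}}[\Gamma].$$

If $e_\Gamma>N$, then $u_\Gamma\le k-1$, and we claim that $[\Gamma]=0$ in $\mathcal A_n^k(M)$. For $u_\Gamma=k-1$ this holds by definition, since principal diagrams are subprincipal.

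For $u_\Gamma<k-1$ we have $u_\Gamma<2n$, so some trivalent vertex is adjacent to a univalent one. The STU relation at that vertex writes $[\Gamma]$ as a difference of two diagrams with one more univalent vertex. Both are principal, because $\#E'_A$ is unchanged for every set $A$ of remaining trivalent vertices. The claim follows by descending induction on $u_\Gamma$. ∎
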